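\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}

\long\def\state#1#2{\medskip\par\noindent{\bf #1} {\it #2}\par\medskip}

\begin{document}

\title{The quasiconvexity constant of the disk set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $S$ be a closed orientable surface of genus $g\ge 2$, and let $\CC(S)$ be its complex of curves. By a {\em curve} we mean an essential simple closed curve, and $d$ denotes distance in the $1$-skeleton of $\CC(S)$, where disjoint curves span an edge of length $1$. When $S$ is a boundary component of a compact orientable 3-manifold $M$, a curve that bounds a disk in $M$ is called a {\em meridian}, and the meridians make up the {\em disk set} $\Delta=\Delta(M,S)$. We say that $\Delta$ is {\em $K$-quasiconvex} if every vertex of every geodesic between two meridians lies within distance $K$ of $\Delta$.

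Masur and Minsky \cite{mm3} showed that this holds for some $K$ depending on $g$, using nested train tracks and the hyperbolicity of $\CC(S)$ \cite{mm1}. Aougab \cite{aougab} obtained $K=O(g^2)$. That $K$ can be taken independent of $g$ follows from work of Hamenst\"adt \cite{hamenstadt}, and was proved directly by Vokes \cite{vokes}. She observed that disk surgery produces {\em bicorn curves} in the sense of Przytycki--Sisto \cite{ps}: curves made of one arc from each of two given curves in minimal position. Chang--Jin--Menasco \cite{cjm} placed bicorn curves within distance $14$ of a geodesic, and Katayama--Kuno \cite{kk} within $13$. Combined with Vokes's observation this gives $K=26$, the smallest value we can extract from the literature.

In this note we bring the constant, in large genus, to within two of its optimal value.

\begin{theorem}\label{main}
$\Delta(M,S)$ is $8$-quasiconvex in $\CC(S)$. There is a universal $g_0$ such that it is $5$-quasiconvex whenever $g\ge g_0$.
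\end{theorem}

\begin{theorem}\label{example}
If $M$ is a handlebody of genus at least $5$, then $\Delta(M,S)$ is not $2$-quasiconvex: there is a geodesic of length $6$ between two meridians whose midpoint is at distance $3$ from $\Delta(M,S)$.
\end{theorem}

The best constant for a handlebody of large genus is therefore $3$, $4$ or $5$. We have not been able to decide which. The number $g_0$ given by the proof is effective but very large.

The proof of Theorem \ref{main} uses neither hyperbolicity nor train tracks. Instead we surger all the vertices of a path along a single arc, in the spirit of Hatcher's flow on the arc complex \cite{hatcher} and of the surgeries of Birman--Margalit--Menasco \cite{bmm}. On a closed surface this does not take disjoint curves to disjoint curves, but the total loss turns out to be at most one, however long the path. In Section \ref{surgery} we prove the following, in a more general form:

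\begin{theorem}\label{flow}
If $x$ is a bicorn curve of $a$ and $b$, then $d(a,x)\le d(a,b)+1$.
\end{theorem}

Given a vertex $c$ of a geodesic between meridians $a$ and $b$, we look in Section \ref{disks} for a stage of disk surgery at which $c$ sees the contributions of $a$ and $b$ in balance. Such transitions are familiar from the slim triangle arguments of \cite{hpw,ps}; see also \cite{jin,kk}. If $c$ is far from $\Delta$, surgery on the two halves of the geodesic then yields a shorter path from $a$ to $b$. This is carried out for all $g$ in Section \ref{every genus}, and more economically for large $g$ in Section \ref{large genus}. Theorem \ref{example} is proved in Section \ref{lower}.

\section{Surgery along a path}\label{surgery}
Paths in $\CC(S)$ are assumed to have distinct vertices. We realize the vertices of the path under discussion as closed geodesics, no three through a point, in a negatively curved metric; a small perturbation of a hyperbolic metric will do. Curves obtained from them by surgery will not be pulled tight.

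A {\em segment} is an embedded geodesic arc. Segments do not form bigons, so a simple closed curve made of two segments is essential. A segment {\em avoids} a curve $e$ if it lies in $e$ or its interior misses $e$. Segments are otherwise taken in general position with respect to the path.

A subset of $S$ {\em fills} if it meets every curve. Homology has coefficients in $\mathbb Z/2$, and for a finite graph or subsurface $G\subset S$ we let $r(G)$ be the dimension of the image of $H_1(G)$ in $H_1(S)$. By duality, the classes carried by $S\setminus G$ are exactly those that pair trivially with the classes carried by $G$. Thus $r(G)=2g$ if $G$ fills, and $r(G)+r(G')\le 2g$ if $G$ and $G'$ are disjoint.

\begin{lemma}\label{near}
Let $x$ and $y$ be curves whose intersection has $j$ components, each a point or an arc.
\begin{enumerate}
\item If $j\le 2$ then $d(x,y)\le 2$.
\item If $j\le 1$ and $y$ is a meridian then $d(x,\Delta)\le 1$.
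\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we have $r(x\cup y)\le 3<2g$. In (2), after a perturbation the curves are disjoint or cross once. In the latter case the boundary of a neighborhood of $x\cup y$ is a band sum of two copies of $y$, and so is a meridian disjoint from $x$.
\end{proof}

\subsection*{Loops}
Suppose a curve $e$ crosses a segment $I$. A subarc of $e$ between consecutive points of $e\cap I$ is a {\em return} of $e$ to $I$. The subsegment of $I$ between its ends is its {\em chord}, and the union of the two is a {\em loop} of $e$ on $I$. If $e$ crosses $I$ only once, the only loop is $e$ itself. A bicorn curve of $a$ and $b$ is a loop of $b$ on a segment of $a$, so the following contains Theorem \ref{flow} as first stated.

\state{Theorem \ref{flow}.}{Let $e_0,\dots,e_m$ be a path in $\CC(S)$, let $I$ be a segment avoiding $e_0$, and let $x$ be a loop of $e_m$ on $I$. Then $d(e_0,x)\le m+1$.}

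\begin{proof}
We use induction on $m$. If $m=1$ then $x$ is disjoint from $e_0$. Let $m\ge2$ and write $e=e_{m-1}$, $f=e_{m-2}$. We may assume $x\ne e_m$, and may replace $I$ by the chord of $x$.

If $e\cup x$ does not fill then $d(e,x)\le2$ and we are done. So suppose it fills. Then $e$ crosses $I$, and in particular $I\not\subset f$. Let $x'$ be a loop of $f$ on $I$, or $f$ itself if $f$ misses $I$. By induction $d(e_0,x')\le m-1$, so it suffices to show that $d(x,x')\le 2$.

Let $N$ be a thin regular neighborhood of $e\cup I$. The part of $x$ outside $N$ is a single arc, and it cuts $S\setminus N$ into disks. Hence every component of $S\setminus N$ is a disk, except perhaps for one annulus $Y$, which $x$ crosses once. If $x'$ misses $N$ it is isotopic to the core of $Y$, and Lemma \ref{near} applies. Otherwise $x$ and $x'$ meet $N$ in single arcs $\alpha$ and $\alpha'$, which after a perturbation cross at most once. If the rest of $x'$ does not join the two boundary circles of $Y$, it can be isotoped, with ends fixed, to cross $x$ at most once. Again Lemma \ref{near} applies.

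In the remaining case $x\cup x'$ lies in $U=Y\cup\alpha\cup\alpha'$, and both arcs run from one circle of $\partial Y$ to the other. If they are disjoint then $r(U)\le3$. If they cross, the two half-arcs coming from the same circle are adjacent at the crossing. Replacing $Y$ by two disks therefore turns a neighborhood of $U$ into a pair of pants, so this neighborhood has genus one. In neither case does $U$ fill.
\end{proof}

\subsection*{Bands and circuits}
In large genus we need a version of this for several segments at once. It will be used only in Section \ref{large genus}.

A {\em guide} $\cI$ is a finite union of pairwise disjoint segments, each of which has two {\em sides}. A curve $e$ crossing $\cI$ is cut by it into {\em arcs}. Two arcs are {\em parallel} if they are opposite edges of a rectangle whose other edges lie in $\cI$ and whose interior misses $\cI$. Each class of parallel arcs spans a {\em band}. This is a rectangle, possibly reduced to one arc, whose two {\em ends} are intervals on the sides of $\cI$. Let $\beta(e,\cI)$ be the number of bands. If $e$ crosses $\cI$ then $r(e\cup\cI)\le\beta(e,\cI)$.

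A {\em circuit} of $e$ on $\cI$ is a curve made of one or two arcs of $e$ and as many {\em chords}, a chord now being an interval on a side of $\cI$. We push each chord slightly off $\cI$ to that side, shortening the arcs, so that the circuit misses $\cI$.

\begin{lemma}\label{pigeon}
Let $\cI$ have at most $t$ components, and fix $s$ disjoint intervals on its sides. Given more than $(t+1)s^2$ pairwise non-parallel arcs of $e$ with ends in these intervals, one or two of them form a circuit each of whose chords lies in one of the intervals.
\end{lemma}
\begin{proof}
An arc with both ends in the same interval gives a circuit. If there is none, some $t+2$ of the arcs join the same two intervals; order them along the first. Two consecutive arcs and the chords between their ends form a simple closed curve. If it is inessential, it bounds a convex rectangle, since its edges are geodesic and the two arcs lift to disjoint complete geodesics. As the arcs are not parallel, this rectangle contains a component of $\cI$. That cannot happen for all $t+1$ consecutive pairs, because the rectangles would have disjoint interiors.
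\end{proof}

\begin{lemma}\label{circuits}
Let $e_0,\dots,e_m$ be a path in $\CC(S)$, with $m\ge1$, and let $\cI$ be a guide with at most $t$ components, all avoiding $e_0$.
\begin{enumerate}
\item If $g$ is large enough in terms of $t$, then every circuit $z$ of $e_m$ on $\cI$ satisfies $d(e_0,z)\le m+1$.
\item There is a number $N(m,t)$ such that, if $\beta(e_m,\cI)\ge N(m,t)$, then some circuit $w$ of $e_m$ on $\cI$ satisfies $d(e_0,w)\le m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $n_t=(t+1)(2t+4)^2$. We first note:
\begin{itemize}
\item[($*$)] If $e,e'$ are disjoint, $z$ is a circuit of $e$, and $\beta(e',\cI)>n_t$, then $e'$ has a circuit disjoint from $z$.
\end{itemize}
Indeed, the ends of the arcs of $z$ cut the sides of $\cI$ into at most $2t+4$ intervals. Apply Lemma \ref{pigeon} to $e'$ and these intervals, and push the new chords further off $\cI$ than those of $z$.

Both parts are proved by induction on $m$. When $m=1$ every circuit is disjoint from $e_0$, and we may take $N(1,t)=n_t+1$.

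For (1), if $\beta(e_{m-1},\cI)>n_t$ we use ($*$) and induction. Otherwise the union of $e_{m-1}$, $\cI$ and the arcs of $z$ has $r\le n_t+2$. It does not fill once $2g>n_t+2$, and then $d(e_{m-1},z)\le2$.

For (2), write $N=N(m-1,t)$. If $\beta(e_{m-1},\cI)\ge N$, then $e_{m-1}$ has a circuit within $m-1$ of $e_0$, and ($*$) gives $w$. Otherwise remove the ends of the bands of $e_{m-1}$ from the sides of $\cI$. What is left consists of at most $2N+2t$ intervals, all missing $e_{m-1}$. An arc of $e_m$ that starts in an end of one of these bands must run the length of that band, so such arcs fall into at most $N$ parallel classes. If $\beta(e_m,\cI)>N+(t+1)(2N+2t)^2$, Lemma \ref{pigeon} therefore gives a circuit of $e_m$ disjoint from $e_{m-1}$.
\end{proof}

\section{Disk surgery}\label{disks}
Until the end of Section \ref{large genus} we fix meridians $a$ and $b$, a geodesic $a=c_0,\dots,c_n=b$, and a vertex $c=c_k$ with $d(c,\Delta)\ge6$. In particular $6\le k\le n-6$. A segment of $a$ or $b$ is {\em short} if its interior meets no other $c_i$.

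A {\em bicorn meridian} is a meridian $A\cup B$, where $A\subset a$ and $B\subset b$ are segments meeting exactly in their endpoints. We also allow {\em degenerate} ones, in which $a$ or $b$ is written as the union of a short segment and its complement. A {\em step} is a pair of bicorn meridians
$$\gamma=A\cup B,\qquad \gamma'=A'\cup B'$$
such that $A'\subset A\subset a$, $B'\subset b$, and the interior of $B'$ misses $\gamma$. Here $\gamma'$ is nondegenerate, while $B$ is either a segment of $b$ or a short segment of $a$.

\begin{lemma}\label{step}
Suppose that in each bicorn meridian at most one of the two segments has been declared {\em heavy}, and that in each degenerate one the long segment is heavy. Then, after possibly exchanging the names of $a$ and $b$, there is a step in which $A$ is heavy and $A'$ is not.
\end{lemma}
\begin{proof}
We use the wave surgery of \cite[Proposition 2.1]{mm3}; see also \cite{vokes}. Let $a$ and $b$ bound disks $D$ and $D'$ meeting transversely in arcs. An arc $\epsilon_1$ of $D\cap D'$ that is outermost in $D'$ cuts off an outermost subdisk $D_1'\subset D'$ and a subdisk $D_1\subset D$.

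Given $D_t$ and $\epsilon_t$, consider the arcs of $D_t\cap D'$ other than $\epsilon_t$. If there are any, they cut off at least two outermost subdisks of $D'$. Let $D'_{t+1}$ be one that does not contain $\epsilon_t$, let $\epsilon_{t+1}$ be its frontier, and let $D_{t+1}\subset D_t$ be the subdisk cut off by $\epsilon_{t+1}$ away from $\epsilon_t$. Note that $D'_{t+1}$ misses $D'_t$, and meets $D_t$ only in $\epsilon_{t+1}$.

Each $D_t\cup D'_t$ is an embedded disk, whose boundary is a bicorn meridian $\gamma_t=A_t\cup B_t$. Write $\gamma_0=a=A_0\cup B_0$, with $B_0$ short and disjoint from $A_1$. Then every pair $(\gamma_t,\gamma_{t+1})$ is a step. The process stops at some $T$ for which the interior of $A_T$ misses $b$. Since $A_0$ is heavy, we are done unless all the $A_t$ are heavy. In that case $B_T$ is not heavy, and $(b,\gamma_T)$ is the required step with $a$ and $b$ exchanged.
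\end{proof}

\section{The bound in every genus}\label{every genus}
In this section we assume $d(c,\Delta)\ge9$ and derive a contradiction. Write $|X|$ for the number of points of $X\cap c$.

Call a segment $I$ of $a$ or $b$ {\em anchored} if there is a curve $x_0$ with
$$d(x_0,\Delta)\le1,\qquad x_0\subset I\cup s_0\cup\kappa,$$
where $s_0$ is a return of $c$ to $I$, and $\kappa$ is either empty or a segment of $a$ or $b$ running from $I$ to $s_0$ with interior disjoint from $c\cup I$.

\begin{proposition}\label{gain}
If $I\subset a$ is anchored and $|I|\ge2$, then every loop $x$ of $c$ on $I$ satisfies $d(a,x)\le k-1$. Likewise, if $I\subset b$, every loop satisfies $d(b,x)\le n-k-1$.
\end{proposition}
\begin{proof}
Let $s$ be the return contained in $x$, and put $e=c_{k-4}$. Suppose that $d(a,x)\ge k$.

We claim that some subarc of $e$ misses $I$ and crosses $s$ twice. If $e$ misses $I$, this holds because $d(e,x)\ge4$. Otherwise let $x'$ be any loop of $e$ on $I$. Theorem \ref{flow} gives $d(a,x')\le k-3$, so $d(x',x)\ge3$. The two chords meet in a connected set, if at all. By Lemma \ref{near} the return in $x'$ must therefore cross $s$ at least twice, as claimed.

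Among the subarcs of $e\setminus I$ having both ends on the same one of the segments $s$, $s_0$, $\kappa$, choose a minimal one. (Possibly $s=s_0$.) It is a return to that segment, and it crosses each of the others at most once. Its loop $w$ misses $I$, and meets $x_0$ in at most two components. All three segments avoid $c$, so Theorem \ref{flow}, applied to the path $c_k,\dots,c_{k-4}$, gives $d(c,w)\le5$. Hence
$$d(c,\Delta)\le d(c,w)+d(w,x_0)+d(x_0,\Delta)\le5+2+1,$$
a contradiction. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{anchor}
Let $I$ be a segment of $a$ or $b$ with $|I|\ge2$, and let $\gamma$ be a bicorn meridian. Then $I$ is anchored in each of the following cases.
\begin{enumerate}
\item The interior of $I$ misses $\gamma$, and $2|I|>|\gamma|$.
\item $\gamma=I'\cup L$, where $I'\subset I$, the segment $L$ meets $I$ only in the endpoints of $L$, and $|I|\ge|L|$.
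\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) some return of $c$ to $I$ crosses $\gamma$ at most once, and by Lemma \ref{near} its loop serves as $x_0$. The same goes in case (2) for a return that misses $L$.

If there is no such return, then every return crosses $L$ exactly once. Let $\kappa\subset L$ run from an endpoint of $L$ to the nearest point of $c$, and let $s_0$ be the return through that point. Each half of $s_0$ forms a simple closed curve with $\kappa$ and a subsegment of $I$. The product of these two is homotopic to the loop of $s_0$, so one of them is essential. It meets $\gamma$ in a single arc, and we take it for $x_0$.
\end{proof}

\begin{lemma}\label{disjoint loops}
Let $A^*\subset a$ and $B^*\subset b$ be segments such that the interior of $B^*$ misses $A^*$ and $|A^*|=|B^*|\ge3$. Then some loop of $c$ on $A^*$ is disjoint from some loop of $c$ on $B^*$.
\end{lemma}
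\begin{proof}
If the crossings with $A^*$ and $B^*$ do not alternate along $c$, then there is a return to each segment that misses the other, and their loops are disjoint.

Suppose they alternate, and consider the returns to $A^*$ through the two outermost points of $c\cap B^*$. Since $|A^*|\ge3$, these do not have the same pair of endpoints. So one of them, say $s$ through the point $p$, has a chord missing some point $q\in c\cap A^*$. Let $s'$ be the return to $B^*$ through $q$. As $q$ is not an endpoint of $s$, the returns $s$ and $s'$ are disjoint. The chord of $s'$ misses $p$, because $p$ is outermost and is not an endpoint of $s'$. Thus the two loops are disjoint.
\end{proof}

\subsection*{Proof of the first part of Theorem \ref{main}}
Declare a segment of a bicorn meridian heavy if it crosses $c$ more often than the other. Lemma \ref{step} gives a step with $|A|>|B|$ and $|A'|\le|B'|$.

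If $|B'|\ge|A|$, put $A^*=A$ and choose $B^*\subset B'$ with $|B^*|=|A|$. If $|B'|<|A|$, put $B^*=B'$ and choose $A^*$ with $A'\subset A^*\subset A$ and $|A^*|=|B'|$. In either case one of $\gamma,\gamma'$ crosses $c$ at most $2|A^*|$ times. Hempel's inequality $d\le2+2\log_2 i$ between distance and intersection number \cite[Lemma 2.1]{hempel} then forces $|A^*|\ge3$.

Both segments are anchored, by Lemma \ref{anchor}. In the first case use $\gamma$, with (2) for $A^*$ and (1) for $B^*$. In the second case use $\gamma'$, with (2) for both. Take disjoint loops $x$ and $y$ from Lemma \ref{disjoint loops}. By Proposition \ref{gain},
\begin{equation}\label{shortcut}
n=d(a,b)\le d(a,x)+1+d(y,b)\le(k-1)+1+(n-k-1)=n-1.
\end{equation}
This contradiction shows that $\Delta$ is $8$-quasiconvex. \qed

\section{The bound in large genus}\label{large genus}
We now assume only that $d(c,\Delta)\ge6$, and reach a contradiction for large $g$. The plan is the same, but we balance homological rank rather than the number of crossings. This provides a large supply of curves disjoint from a meridian, in place of the single curve $x_0$.

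\subsection*{Balanced guides}
For disjoint guides $\cA$ and $\cB$, let $\rho(\cA,\cB)=r(G)$, where $G$ is the union of $\cA$ with those arcs of $c\setminus(\cA\cup\cB)$ that have both ends on $\cA$. This graph is disjoint from the one that defines $\rho(\cB,\cA)$, so
\begin{equation}\label{ranks}
\rho(\cA,\cB)+\rho(\cB,\cA)\le2g.
\end{equation}

\begin{lemma}\label{balance}
There are disjoint guides $\cA\subset a$ and $\cB\subset b$, with at most two components each, such that $\rho(\cA,\cB)$ and $\rho(\cB,\cA)$ are at most $g+1$, and such that some meridian $\mu$ lies in the union of $\cA\cup\cB$ with at most two short segments, each prolonging a component.
\end{lemma}
\begin{proof}
Given a bicorn meridian $A\cup B$, make its segments disjoint by trimming short pieces from the ends of either one; in the degenerate case discard the short segment. Declare $A$ heavy if $\rho(A,B)>g$, and similarly for $B$. At most one is heavy, by (\ref{ranks}). In the degenerate case the long segment has $\rho\ge2g-1$, since $a\cup c$ and $b\cup c$ fill. So Lemma \ref{step} applies. In the resulting step, trim $B$ and $B'$, or discard $B$ if $\gamma$ is degenerate.

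We deform the pair $(\cA,\cB)$ from $(A,B)$ to $(A',B')$ in three stages. First add to $\cB$ a subsegment of $B'$ that grows from nothing to all of $B'$. Then delete $B$. Finally shrink $A$ to $A'$. At every moment $\gamma$ or $\gamma'$ can serve as $\mu$.

The number $\rho(\cA,\cB)$ can drop only when a moving endpoint passes a point of $c$, and then it drops by at most $2$. When it first falls to $g$ or below it is thus at least $g-1$, and (\ref{ranks}) gives $\rho(\cB,\cA)\le g+1$.
\end{proof}

\subsection*{Diagonals}
Fix such guides. Prolong the ends of their components one at a time, along $a$ or $b$, until they run into $c\cup\cA\cup\cB$ or an earlier prolongation. Begin with the short segments of Lemma \ref{balance}, and let $E$ be the union of these at most $8$ prolongations. The graph
$$\Lambda=c\cup\cA\cup\cB\cup E$$
is connected and has no reflex angles. It fills, since it contains $c\cup\mu$. So its complementary regions are convex polygons. A {\em diagonal} of $\cA$ is a segment with both endpoints on $\cA$ and interior disjoint from $\Lambda$, and similarly for $\cB$. Diagonals avoid $c$.

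\begin{lemma}\label{diagonals}
If $g$ is large enough, there are guides $\cH$ and $\cH'$, consisting of $600$ diagonals of $\cA$ and of $\cB$ respectively, such that:
\begin{enumerate}
\item $H_1(\cA\cup\cH)$ and $H_1(\cB\cup\cH')$ both inject into $H_1(S)$.
\item There are disjoint curves $x\subset\cA\cup\cH$ and $y\subset\cB\cup\cH'$, each containing at most two diagonals.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be the union of $\cB$, of $E$, and of those arcs of $c\setminus(\cA\cup\cB)$ that meet $E$ or have both ends on $\cB$. It is obtained from the graph defining $\rho(\cB,\cA)$ by adding boundedly many edges. Hence $S\setminus O$ carries a subspace $V\subset H_1(S)$ of dimension at least $g-C$, for a universal $C$.

A closed path in $S\setminus O$ crosses $\Lambda$ only in $\cA$, or in arcs of $c$ that have an end on $\cA$. Sliding the latter crossings to $\cA$, we see that it is homotopic to a product of paths, each joining two points of $\cA$ within one polygon. In each polygon choose disjoint diagonals linking together all the edges that contain a subsegment of $\cA$, with all endpoints distinct. These diagonals, together with $\cA\cup E$, carry $V$. Deleting $E$ costs only a bounded dimension.

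For large $g$ we can therefore select $600$ of the diagonals so that (1) holds for $\cA\cup\cH$. As $\cA$ has at most two components, there is an embedded cycle $x$ using at most two of them, and it is essential by (1).

Now add the diagonals of $x$ to $E$, which keeps the polygons convex, and repeat the argument with $\cA$ and $\cB$ exchanged. The resulting graph $\cB\cup\cH'$ misses $x$, and contains the required curve $y$.
\end{proof}

\begin{proposition}\label{large gain}
If $g$ is large enough, then $d(a,x)\le k-1$ and $d(b,y)\le n-k-1$.
\end{proposition}
\begin{proof}
The two statements have the same proof. Suppose that $d(a,x)\ge k$, and put $e=c_{k-3}$. Call an arc of $e\setminus\cA$ {\em free} if it misses $\cH$.

First, the free arcs fall into at most $192$ parallel classes. Indeed, the ends of the diagonals in $x$ cut the sides of $\cA$ into at most $8$ intervals. With more than $192=3\cdot8^2$ classes, Lemma \ref{pigeon} would give a circuit of $e$ on $\cA$ disjoint from $x$. By Lemma \ref{circuits}(1) it would be within $k-2$ of $a$, contrary to $d(a,x)\ge k$.

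Next we bound $\beta=\beta(e,\cH)$ from below. Since $d(e,x)\ge3$, the graph $e\cup\cA\cup\cH$ fills. Split the bands of $e$ on $\cH$ at the endpoints of $\cA$. This gives at most $\beta+4$ families of parallel arcs, and $\cA$ cuts all the arcs of one family in the same pattern. Hence the arcs of $e\setminus(\cA\cup\cH)$ that have an end on $\cH$ fall into at most $2(\beta+4)$ classes, up to homotopy keeping the ends in $\cA\cup\cH$. The remaining arcs are free. Therefore
$$2g=r(e\cup\cA\cup\cH)\le600+2(\beta+4)+192.$$
For large $g$ this gives $\beta\ge N(3,600)$. Applying Lemma \ref{circuits}(2) to the path $c_k,\dots,c_{k-3}$, we obtain a circuit $w$ of $e$ on $\cH$ with
$$d(c,w)\le3.$$

It remains to find a curve disjoint from both $w$ and $\mu$. Each parallel class of free arcs spans a rectangle $Q$, possibly reduced to one arc. A diagonal of $\cH$ that starts in an end of $Q$ cannot cross a free arc, so it runs the length of $Q$. By Lemma \ref{diagonals}(1) there is at most one such diagonal for each $Q$. Discard these, leaving at least $408$ diagonals.

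The circuit $w$ misses $\cH$, and crosses $\cA$ only along its one or two arcs. Apart from the first and last crossing on each arc, every crossing is an end of a free arc on both sides of $\cA$. Remove from the sides of $\cA$ the following:
\begin{itemize}
\item the ends of the rectangles $Q$;
\item on both sides, the at most four first and last crossings of $w$;
\item on both sides, the at most two points where a short segment of $\mu$ is attached.
\end{itemize}
At most $4+384+12=400$ intervals are left. They contain the ends of the remaining diagonals, and when pushed off $\cA$ they miss $w$ and $\mu$.

The graph whose vertices are these intervals and whose edges are these diagonals has more edges than vertices, so it contains an embedded cycle. This yields a simple closed curve disjoint from $w$ and $\mu$, which is essential by Lemma \ref{diagonals}(1). Thus $d(c,\mu)\le3+2=5$, a contradiction.
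\end{proof}

\subsection*{Proof of the main theorem}
The first part of Theorem \ref{main} was proved in Section \ref{every genus}. Let $g_0$ be large enough for Lemma \ref{diagonals} and Proposition \ref{large gain}; all the constants involved are universal. If $g\ge g_0$ and $d(c,\Delta)\ge6$, then the disjoint curves $x$ and $y$ give the contradiction (\ref{shortcut}). Hence $\Delta$ is $5$-quasiconvex. \qed

\section{A geodesic at distance three}\label{lower}
In this section we prove Theorem \ref{example}. We force a geodesic through prescribed curves by large subsurface projections, as in Ido--Jang--Kobayashi \cite{ijk}. The special role of $I$-bundles for projections of the disk set is known from Li \cite{li} and Masur--Schleimer \cite{ms}.

For a connected essential subsurface $X$ of complexity greater than one, let $d_X$ denote the distance in $\CC(X)$ between the projections of two curves that cut $X$. We use the following facts.
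\begin{itemize}
\item If every vertex of a path cuts $X$, then $d_X$ of its endpoints is bounded in terms of its length \cite[Lemma 2.3]{mm2}.
\item A pseudo-Anosov map of $X$ has unbounded orbits in $\CC(X)$ \cite[Proposition 4.6]{mm1}.
\item An infinite subgroup of the mapping class group of $X$ that preserves no essential nonperipheral multicurve contains a pseudo-Anosov element \cite{ivanov}.
\end{itemize}

\subsection*{The curves $p$ and $v$}
Let $F$ be a disk with $g\ge5$ unlinked half-twisted bands attached, and view the handlebody $M$ as the orientable $I$-bundle over $F$. Let $p$ be the core of the annulus over $\partial F$. Then $S\setminus p$ is the orientation cover of $F$. It is connected and incompressible, so $p$ intersects every meridian.

The disks over the cocores of the bands give a system $\cD$ of $g$ meridians; let $D$ be the first. Cutting $S$ along $\cD$ gives a sphere $\Sigma$ with $2g$ holes, and cuts other curves into {\em edges}. The edges of $p$ form an equator, which visits the holes in a cyclic order
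$$D^+,\,D^-,\,C_1,\dots,C_{2g-2}.$$
Let $T$ be a regular neighborhood of $p\cup D$. Its complement $T'$ is the orientation cover of $F$ minus the first band, so it is connected of genus $g-2\ge3$. In each hemisphere of $\Sigma$, the edges of $\partial T$ form a cycle through $C_1,\dots,C_{2g-2}$ that bypasses $D^\pm$.

Take three disjoint arcs across $T$. One crosses the edge $D^+D^-$ of $p$, and the other two cross the two arcs of $D\setminus p$. Join their six ends by three disjoint arcs in $T'$ so as to form a single curve, choosing each arc in turn to be nonseparating. This is possible since $T'$ has genus at least $3$. Apply a high power of the left twists about both components of $\partial T$, pull the arcs in $T'$ tight with their ends fixed, and call the result $v$.

Then $v$ crosses $p$ once and $D$ twice, the points of $p$ and $v$ alternate along $D$, and $S\setminus(p\cup D\cup v)$ is connected. Every edge of $v$ joins distinct holes. On leaving $T$, the three northern strands of $v$ turn toward one of $C_1,C_{2g-2}$, and the three southern strands turn toward the other. All six then spiral along $\partial T$. It follows that:
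\begin{itemize}
\item the edge of $v$ that crosses $p$ joins $C_1$ to $C_{2g-2}$;
\item each of $D^\pm$ is joined by edges of $v$ to both $C_1$ and $C_{2g-2}$;
\item there are edges of $v$ joining $C_j$ to $C_{j+1}$ for $1\le j<2g-2$.
\end{itemize}
Let $\Gamma$ be the graph whose vertices are the holes and whose edges are the edges of $v$ that miss $p$. By the last two items, $\Gamma$ is connected and has no cut vertex.

Let $W$ be a regular neighborhood of $p\cup v$, which is a one-holed torus, and let $Y$ be its complement. Every edge of $\partial W$ joins distinct holes, so $\partial W$ and $\cD$ are in minimal position.

\begin{lemma}\label{busting}
Every meridian intersects every curve in $W$, including $\partial W$. The projections of the meridians to $\CC(Y)$ form a bounded set.
\end{lemma}
\begin{proof}
Put a meridian $\mu$ in minimal position with $\cD$ and $\partial W$. If $\mu$ crosses $\cD$, an outermost arc of intersection of disks gives an edge $\omega$ of $\mu$ with both ends on one hole $C$, separating the other holes into two nonempty sets. If $\mu$ misses $\cD$, let $\omega=\mu$, which also separates the holes.

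Neither $\Gamma$ nor the equator has a cut vertex. So $\omega$ crosses an edge of $p$, and also an edge of $\Gamma$ not incident to $C$. The second crossing gives a component of $\mu\cap W$ that crosses $v$ once and misses $p$. Such an arc intersects every curve in $W$ other than $p$, and we know already that $\mu$ intersects $p$.

The two crossings lie in different components of $W\cap\Sigma$. Hence $\omega$ contains a component of $\mu\cap Y$. This is an essential arc of $Y$ disjoint from $D$, so $d_Y(\mu,D)$ is uniformly bounded.
\end{proof}

\subsection*{Proof of Theorem \ref{example}}
We choose four more curves $c$, $q$, $b$, $a$, in this order.

Choose $c\subset Y$ very far in $\CC(Y)$ from the projections of all meridians. By Lemma \ref{busting}, every meridian cuts $Y$, and so does every curve disjoint from a meridian. A path of length at most $2$ from $c$ to $\Delta$ would thus consist of curves cutting $Y$, which is impossible. So
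$$d(c,\Delta)\ge3.$$

Let $V$ be a regular neighborhood of $v\cup D$, and let $Z$ be its complement, which is connected. The curve $p$ meets $V$ in three arcs that cut $V$ into a disk, and it meets $Z$ in three arcs that do not separate $Z$. Hence $p$ cuts $Z$ and intersects every curve in $V$. Join the two sides of an arc of $D\setminus v$ by a nonseparating arc in $Z$, and apply to the resulting curve a high power of a pseudo-Anosov map supported in $Z$. This gives a curve $q$ that misses $v$, crosses $D$ once, and has $d_Z(p,q)$ large. A curve disjoint from both $p$ and $q$ can neither cut $Z$ nor lie in $V$. So
$$d(p,q)\ge3.$$

Since $q$ crosses a meridian once, we can write $M=P\times[0,1]$, where $P$ is a planar surface with $g+1$ boundary components and $q$ lies over one of them. Arcs of $P$ with ends on the other $g$ components give meridians disjoint from $q$. Such arcs may end on any of these components, and they form an unbounded set in the arc complex of $P$. Hence no curve of $S\setminus q$ other than $q$ misses all these meridians. The twists about them extend over $M$, and generate a group that contains a pseudo-Anosov map of $S\setminus q$. We can therefore choose a meridian $b$ disjoint from $q$ with $d_{S\setminus q}(p,b)$ large. The only curve that fails to cut $S\setminus q$ is $q$, so any path of length at most $3$ from $p$ to $b$ would pass through $q$. As $d(p,q)\ge3$, we get
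$$d(p,b)\ge4.$$

Finally, $F$ admits a pseudo-Anosov homeomorphism \cite{penner}. It lifts to a homeomorphism of $M$ that preserves $p$ and is pseudo-Anosov on $S\setminus p$. Let $a$ be the image of $D$ under a high power, so that $d_{S\setminus p}(a,b)$ is large. The meridian $a$ crosses $p$ twice, so $d(a,p)=2$; let $a_1$ be a curve disjoint from both. Any path of length at most $5$ from $a$ to $b$ would pass through $p$, which is impossible since $d(a,p)+d(p,b)\ge6$. Therefore
$$a,\ a_1,\ p,\ c,\ v,\ q,\ b$$
is a geodesic, and its midpoint $c$ is at distance $3$ from $\Delta$. \qed

\end{document}
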